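\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf Ideal Exclusion Statistics in the Kondo Problem\\ at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ideal exclusion statistics is known to describe the Kondo impurity in the
limits of high and low temperature. We obtain an ideal gas description of the
whole crossover. Starting from the thermodynamic Bethe ansatz equations, we
prove for every spin and every number of channels that the zero-field impurity
free energy is, apart from the residual entropy term, exactly that of an ideal
Haldane--Wu gas with a positive, temperature-independent density of states.
The exclusion parameter may be any $g\in[1/3,2/3]$, and it fixes the density
uniquely. Bose and Fermi statistics, and all $g$ close to them, are impossible.
We also prove that $\ln Z_{imp}$ is completely monotone in $1/T$ and that
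$C_{imp}/T$ is strictly decreasing in $T$.
\end{abstract}

\section*{1. Introduction}

Haldane's generalized exclusion statistics (GES) \cite{hal,wu} turns an
integrable system into an ideal gas when the kernel of its thermodynamic Bethe
ansatz (TBA) equations is a $\delta$-function \cite{ber}. Related descriptions
exist for the spinons of conformal field theories \cite{sch,fra,gur}.
A.~P.~Protogenov and V.~A.~Verbus \cite{pv} applied this idea to the Kondo
problem. For $T\to\infty$ and $T\to0$ they found ideal statistics, with one half
of the Cartan matrix as the statistical matrix and with distribution functions
given by $q$-dimensions. They also noted that no statistical matrix cancels the
kernel between these limits.

The crossover has since been expressed through the Stokes data of a
differential equation \cite{blt,glw}, and the $g$-theorem \cite{al,fk} shows
that its entropy is monotone. Exact free-particle forms are known at special
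anisotropic couplings \cite{tou,ek}. For the isotropic model the resonant level
formula \cite{ss} is only an approximation. It is not even evident that
$Z_{imp}$, a ratio of two partition functions, is the Laplace transform of a
positive density of states. This fails for other open quantum systems
\cite{hit,iht}.

Our aim is to treat all temperatures. We take the TBA equations of the isotropic
model in the scaling limit as given, with arbitrary impurity spin $S$ and
arbitrary number $k$ of channels. In zero field we prove three statements which,
to our knowledge, are new even for $S=1/2$, $k=1$.
\begin{itemize}
\item[(i)] For each $g\in[1/3,2/3]$ the impurity free energy is at all
temperatures that of an ideal gas with exclusion parameter $g$, in the sense of
Eq.~(\ref{ideal}) below. The density of states is positive and unique.
\item[(ii)] No such representation exists for $g$ in a neighborhood of $0$ or of
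$1$.
\item[(iii)] $(-\partial/\partial\beta)^j\ln Z_{imp}>0$ for all $j\ge1$, where
$\beta=1/T$. The $g$-theorem is the case $j=2$. Moreover, $C_{imp}/T$ is
strictly decreasing in $T$.
\end{itemize}

In the second section we derive one sufficient and two necessary conditions for
a free energy to be that of an ideal gas with the GES. In the third section we
test them on the Kondo problem, after finding the form of its distribution
functions for all rapidities.

\section*{2. Equations of Ideal Exclusion Statistics}

We measure energies in units of $T_K$ and put $t=T_K/T=e^{\theta}$. A prime on a
function of $t$ denotes $d/dt$, and a dot denotes $d/d\theta$. Consider a gas
with exclusion parameter $g\ge0$ and zero chemical potential. A level of energy
$E$ contributes to its partition function the factor $\xi=\xi_g(z)\ge1$
determined by \cite{wu}
\begin{equation}
\xi-1=z\,\xi^{1-g},\qquad z=e^{-x},\quad x=tE .
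\label{wu}
\end{equation}
Since $\xi-1\le z\xi$, the distribution function obeys
\begin{equation}
n_g(x)=z\frac{\partial\ln\xi}{\partial z}=\frac1{g+(\xi-1)^{-1}}
\le\min\Big(\frac1g,\ \frac1{e^x-1}\Big).
\label{occ}
\end{equation}

Let $f=-F/T$ be a function of the form
\begin{equation}
f(t)=\ln d+\int_0^\infty e^{-tE}\nu(E)\,dE ,
\label{lap}
\end{equation}
where $\nu$ is positive, continuous and integrable on $(0,\infty)$, and $\ln d$
is the residual entropy. We say that $f$ {\em has ideal statistics $g$} if
\begin{equation}
f(t)=\ln d+\int_0^\infty\ln\xi_g(e^{-tE})\,\rho(dE)\qquad\text{for all }t>0,
\label{ideal}
\end{equation}
where $\rho$ is a positive measure on $(0,\infty)$ that does not depend on $t$.
The limit $t\to0$ fixes its total mass:
\begin{equation}
|\rho|=\frac1{\ln\xi_g(1)}\int_0^\infty\nu\,dE .
\label{mass}
\end{equation}

\paragraph{A sufficient condition.}
Let $1/3\le g\le2/3$. Lagrange inversion of Eq.~(\ref{wu}) gives the known
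cluster expansion \cite{iamp}
\begin{equation}
\ln\xi_g=\sum_{m\ge1}\frac{b_m}{m}z^m,\qquad
b_m=\prod_{j=1}^{m-1}\Big(1-\frac{gm}{j}\Big)
=\frac{\sin\pi gm}{\pi}\,{\rm B}\big(gm,(1-g)m\big).
\label{clu}
\end{equation}
The Beta function here is convex in $g$ and symmetric about $g=1/2$. Hence
\[
\pi|b_m|\le\int_0^1\big[u^{1/3}(1-u)^{2/3}\big]^m\frac{du}{u(1-u)} .
\]
The bracket is at most $4^{1/3}/3<0.53$, and the integral equals $1/20$ at
$m=6$. So Eq.~(\ref{clu}) holds on the whole interval $0\le z\le1$, and
$\sum_{m\ge6}|b_m|<1/(20\pi\cdot0.47)<0.034$.

With $y=g-1/2$, $|y|\le1/6$, the first coefficients are $b_1=1$ and
\[
b_2=-2y,\qquad b_3=-\tfrac18(1-36y^2),\qquad b_4=\tfrac23y(1-16y^2),
\]
\[
b_5=\tfrac1{24}\big(25y^2-\tfrac94\big)\big(25y^2-\tfrac14\big).
\]
Thus $|b_2|+|b_3|\le1/3$, $|b_4|<0.065$ and $|b_5|<0.029$. Also $b_2b_4\le0$ and
$|b_4|\le|b_2|$. For $B_\pm=\sum_{m\ge2}\max(\pm b_m,0)$ this gives
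\begin{equation}
2.3\,B_++B_-\le2.3\,\big(\tfrac13+0.029+0.034\big)+0.065<1 .
\label{small}
\end{equation}

Put $\psi(E)=E^2\nu(E)$ and suppose that
\begin{equation}
\psi^*(E):=\sup_{0<E'\le E}\psi(E')\le2.3\,\psi(E)\qquad\text{for all }E>0 .
\label{har}
\end{equation}
By Eq.~(\ref{clu}), an integrable density $\rho(E)=R(E)/E^2$ satisfies
Eq.~(\ref{ideal}) if
\begin{equation}
R(E)=\psi(E)-\sum_{m\ge2}b_m\,R(E/m).
\label{fix}
\end{equation}
Consider the continuous functions with $0\le R\le\psi^*/(1-B_-)$. Since $\psi^*$
is nondecreasing, the right-hand side of Eq.~(\ref{fix}) for such an $R$ lies
between
\[
\Big(1-\frac{2.3\,B_+}{1-B_-}\Big)\psi>0\qquad\text{and}\qquad
\frac{\psi^*}{1-B_-} .
\]
It therefore maps this set into itself. It is a contraction in the norm
$\sup|R|/\psi^*$, with constant $B_++B_-<1$. The fixed point gives a continuous
density $\rho$ which lies between two positive multiples of $\nu$.

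Any other measure satisfying Eq.~(\ref{ideal}) is finite by Eq.~(\ref{mass}). By
uniqueness of the Laplace transform, the difference of two solutions is the sum
of its own images under $E\mapsto mE$, $m\ge2$, with coefficients $-b_m/m$. As
$\sum_{m\ge2}|b_m|/m<1$, its total variation vanishes.

Thus {\em under condition (\ref{har}), $f$ has ideal statistics $g$ for every
$g\in[1/3,2/3]$, with a unique density of states, which is continuous and
strictly positive.}

\paragraph{Two necessary conditions.}
Equations (\ref{occ}) and (\ref{ideal}) give
\[
0<-\dot f=\int x\,n_g(x)\,\rho(dE)\le|\rho| .
\]
When $g\to0$ we have $\xi_g(1)\to\infty$, so the mass (\ref{mass}) tends to zero.
Hence {\em $g=0$ and all sufficiently small $g$ are excluded.}

To study $g$ near 1, introduce the periodic function
\begin{equation}
\Pi(\theta)=-\sum_{l\in\mathbb Z}\dot f(\theta+l\ln2).
\label{per}
\end{equation}
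Equation (\ref{ideal}) implies $\Pi=\int K_g(tE)\rho(dE)$, where
$K_g(x)=\sum_l2^lx\,n_g(2^lx)$. For fermions
\[
\frac{x}{e^x+1}=\frac{x}{e^x-1}-\frac{2x}{e^{2x}-1},
\]
so the sum telescopes and $K_1\equiv1$. Thus $\Pi$ is constant for every Fermi
gas, even if $\rho$ is a signed measure of finite variation.

Further, $K_g(2x)=K_g(x)$, and by Eq.~(\ref{occ}) the series converges uniformly
for $g\ge1/2$, $1\le x\le2$. Therefore $K_g\to1$ uniformly as $g\to1$, while the
mass (\ref{mass}) stays bounded. The oscillation of $\Pi$ is at most
$2|\rho|\sup|K_g-1|$. Hence {\em if $\Pi$ is not constant, all $g$ in a
neighborhood of 1 are excluded.}

\section*{3. Ideal exclusion statistics in the Kondo crossover}

In the scaling limit the TBA equations of the $k$-channel model
\cite{tw,afl,ad,ts} are
\begin{equation}
\epsilon_\alpha=-t\,\delta_{\alpha k}+f_{\alpha-1}+f_{\alpha+1},\qquad
L_\alpha=\ln(1+e^{\epsilon_\alpha}),\qquad f_\alpha=PL_\alpha ,
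\label{tba}
\end{equation}
for $\alpha\ge1$, with $f_0=0$ and
\begin{equation}
(PL)(t)=\frac1\pi\int_0^\infty\frac{L(tv)\,dv}{1+v^2}
=\frac t\pi\int_0^\infty\frac{L(u)\,du}{t^2+u^2} .
\label{P}
\end{equation}
Here $T\epsilon_\alpha$ is the dressed energy of the $\alpha$-string, and the
rapidity $\lambda$ has been replaced by $t\propto e^{\pi\lambda}/T$. In the
variable $\theta$, the operator $P$ is the usual convolution with
$s(\theta)=1/(2\pi\cosh\theta)$, and $P1=1/2$. Each $f_\alpha$ is required to be
bounded, and the field enters through
\begin{equation}
\lim_{\alpha\to\infty}\ \sup_t\,|f_\alpha(t)/\alpha-h|=0,\qquad h=|H|/2T .
\label{bc}
\end{equation}
Counted from the zero-field ground state energy, the impurity free energy is
\begin{equation}
F_{imp}=-T\ln Z_{imp}=-Tf_{2S}(T_K/T).
\label{F}
\end{equation}

As in Ref.~\cite{pv}, the distribution functions are
$n_\alpha=1/(1+e^{-\epsilon_\alpha})$. For constant solutions without a source,
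Eqs.~(\ref{tba}) become
\begin{equation}
(1/n_\alpha-1)^2=(1-n_{\alpha-1})(1-n_{\alpha+1}),\qquad n_0=0 .
\label{cartan}
\end{equation}
These are the ideal GES equations with one half of the Cartan matrix. With
$[m]=\sinh mh/\sinh h$, the relevant $q$-dimensions are
\begin{equation}
D_\alpha=[\alpha+1],\qquad
d_\alpha=\begin{cases}
\dfrac{\sin\frac{\pi(\alpha+1)}{k+2}}{\sin\frac{\pi}{k+2}},&0\le\alpha\le k,\\[2ex]
[\alpha+1-k],&\alpha\ge k .
\end{cases}
\label{dim}
\end{equation}
Both sequences satisfy $x_\alpha^2=1+x_{\alpha-1}x_{\alpha+1}$, except for
$d_\alpha$ at $\alpha=k$, where $d_k=1$. Also $1\le d_\alpha<D_\alpha$ for
$\alpha\ge1$.

\paragraph{Convexity of the solution.}
We use monotone iteration, a method that goes back to Ref.~\cite{yy}; see
Ref.~\cite{hr} for finite systems. The map $f\mapsto PL$ defined by
Eqs.~(\ref{tba}) preserves order. It does not lower the constant sequence
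$\ln d_\alpha$ and does not raise $\ln D_\alpha$. It also preserves the property
of being convex and nonincreasing in $t$. Indeed, the source is linear in $t$,
the function $\ln(1+e^\epsilon)$ is convex and increasing, and $P$ is a positive
superposition of dilations.

The iterates of $\ln d_\alpha$ therefore increase to a solution with
$\ln d_\alpha\le f_\alpha\le\ln D_\alpha$. Its functions $f_\alpha$,
$\epsilon_\alpha$ and $L_\alpha$ are convex and nonincreasing. They are smooth
for $t>0$ by Eq.~(\ref{P}).

For two solutions, the numbers $\Delta_\alpha=\sup_t|f_\alpha-\tilde f_\alpha|$
satisfy
\[
2\Delta_\alpha\le\Delta_{\alpha-1}+\Delta_{\alpha+1},\qquad\Delta_0=0 .
\]
So $\Delta_\alpha/\alpha$ is nondecreasing. It tends to zero by Eq.~(\ref{bc}),
and the solution is unique.

The limits $f_\alpha(0)$ and $f_\alpha(\infty)$ solve the corresponding constant
equations, with $f_k(\infty)=0$. We apply the same convexity argument to them,
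treating $0\le\alpha\le k$ and $\alpha\ge k$ separately at $t=\infty$. This gives
the familiar values
\begin{equation}
f_\alpha(0)=\tfrac12L_\alpha(0)=\ln D_\alpha,\qquad
f_\alpha(\infty)=\tfrac12L_\alpha(\infty)=\ln d_\alpha .
\label{lim}
\end{equation}

\paragraph{Distribution functions for all rapidities.}
We now apply the argument behind P\'olya's criterion \cite{pol}. Being bounded
and convex, $L_\alpha$ is a superposition of triangles,
\[
L_\alpha(u)=2\ln d_\alpha+\int_0^\infty(v-u)_+\,L_\alpha''(v)\,dv ,
\]
and $\int_0^\infty vL''_\alpha\,dv=2\ln(D_\alpha/d_\alpha)>0$. For $u,v\ge0$,
\[
(v-u)_+=\frac2\pi\int_0^\infty\cos uE\ \frac{1-\cos vE}{E^2}\,dE .
\]
The double integral converges absolutely, so
\begin{equation}
L_\alpha(u)=2\ln d_\alpha+2\int_0^\infty\cos uE\ \nu_\alpha(E)\,dE ,
\label{cos}
\end{equation}
\begin{equation}
\nu_\alpha(E)=\frac1{\pi E^2}\int_0^\infty(1-\cos vE)\,L''_\alpha(v)\,dv .
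\label{nu}
\end{equation}
The function $\nu_\alpha$ is continuous and strictly positive, and its integral
is $\ln(D_\alpha/d_\alpha)$. The operator $P$ maps $\cos uE$ to $e^{-tE}/2$.
Hence {\em for all $\alpha$, $k$ and fixed $h$,}
\begin{equation}
f_\alpha(t)=\ln d_\alpha+\int_0^\infty e^{-tE}\nu_\alpha(E)\,dE ,
\label{cm}
\end{equation}
\begin{equation}
\frac{n_\alpha(t)}{1-n_\alpha(t)}=d_{\alpha-1}d_{\alpha+1}
\exp\Big[-t\,\delta_{\alpha k}
+\int_0^\infty e^{-tE}(\nu_{\alpha-1}+\nu_{\alpha+1})\,dE\Big],
\label{dist}
\end{equation}
where $\nu_0=0$. Each distribution function falls strictly from
$1-D_\alpha^{-2}$ to $1-d_\alpha^{-2}$, and the free energy has the form
(\ref{lap}).

From now on $H=0$. To verify condition (\ref{har}) we shall need a sum rule and
a bound on the third derivative of $L_\alpha$.

\paragraph{A sum rule.}
We follow the standard dilogarithm calculation, keeping track of the truncation
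error. The Rogers function $\Lambda(x)={\rm Li}_2(x)+\frac12\ln x\ln(1-x)$
satisfies $d\Lambda(e^{-L})=\frac12(\epsilon\,dL-L\,d\epsilon)$. For $N>k$ this
gives
\[
\sum_{\alpha=1}^N\big[\Lambda(d_\alpha^{-2})-\Lambda(D_\alpha^{-2})\big]
=\frac12\sum_{\alpha=1}^N\int
(\epsilon_\alpha\dot L_\alpha-L_\alpha\dot\epsilon_\alpha)\,d\theta .
\]
Insert Eqs.~(\ref{tba}) on the right. After an integration by parts, the source
contributes $\int_0^\infty L_k\,dt$. Since $s$ is even and each $\dot L_\beta$ is
integrable, $\int L_\alpha\dot f_\beta\,d\theta=\int f_\alpha\dot L_\beta\,d\theta$.
The other terms therefore cancel in pairs, except for
\[
J_N=\frac12\int(f_{N+1}\dot L_N-f_N\dot L_{N+1})\,d\theta .
\]
By monotonicity and Eq.~(\ref{lim}),
$|J_N|\le2\ln(N+2)\ln\frac{N+1}{N+1-k}\to0$.

On the left $d_{\alpha+k}=D_\alpha$, so the sum tends to
$\sum_{\alpha=1}^k\Lambda(d_\alpha^{-2})$. The Kirillov--Reshetikhin identity
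\cite{kr} states that this equals $\frac{\pi^2}{6}\cdot\frac{3k}{k+2}$. Thus
\begin{equation}
\int_0^\infty L_k(t)\,dt=\frac{\pi^2k}{2(k+2)} .
\label{sum}
\end{equation}

\paragraph{The third derivative.}
Fix $\alpha$ and $t$, and drop the index $\alpha$. According to
Eq.~(\ref{dist}),
\[
\epsilon=c-t\,\delta_{\alpha k}+\varphi(t),\qquad
c=\ln(d_{\alpha-1}d_{\alpha+1})\ge0 ,
\]
where $\varphi$ is the Laplace transform of a positive function. Put
\[
a=-\epsilon'>0,\quad r=-\frac{\varphi'}{a}=1-\frac{\delta_{\alpha k}}{a}>0,\quad
w=ta,\quad\tau=2n-1=\tanh\frac\epsilon2 .
\]
Jensen's inequality gives $\varphi''\ge(ra)^2/\varphi$ and
$-\varphi'''\ge(ra)^3/\varphi^2$. Direct differentiation gives
\[
L''=n(1-n)a^2+n\varphi'',\qquad
L'''=n(1-n)(\tau a^3-3a\varphi'')+n\varphi''' .
\]
Consequently
\begin{equation}
\frac{L''-tL'''}{n(1-n)a^2}\ge1-w\tau+r^2W,\qquad
W=\frac{3w+1+e^\epsilon}{\varphi}+\frac{rw(1+e^\epsilon)}{\varphi^2} .
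\label{third}
\end{equation}
Let us show that $1-w\tau+r^2W\ge0$. We may assume $w\tau>1$. Then $\epsilon>0$,
$w>1$ and $w\epsilon>2$.

If $\alpha\ne k$, then $r=1$ and $\varphi\le\epsilon$. Since
$e^\epsilon\ge\epsilon^2$, we get $W\ge w>w\tau$, as required.

Now let $\alpha=k$, and put $X=\epsilon+w$. The minimum of
$\epsilon+\coth(\epsilon/2)$ over $\epsilon>0$ is $\ln(2+\sqrt3)+\sqrt3>3$.
Therefore
\begin{equation}
0<w\tau-1=\tau\big(X-\epsilon-\coth\tfrac\epsilon2\big)\le\tau(X-3),
\label{e1}
\end{equation}
and in particular $X>3$. By convexity, $\epsilon(u)\ge X-au$ for all $u>0$.
Hence
\[
\int_0^\infty L_k\,du\ge\frac1a\int_{-\infty}^X\ln(1+e^y)\,dy
\ge\frac1a\Big(\frac{X^2}2+\frac{\pi^2}6-e^{-X}\Big)\ge\frac{X^2+3}{2a} .
\]
Comparison with Eq.~(\ref{sum}) yields
\begin{equation}
1-r=\frac1a\le\frac{k}{k+2}\cdot\frac{10}{X^2+3}<\frac3X .
\label{e2}
\end{equation}

Since $X^2>w^2+4$ and $10w<2(w^2+7)$, it follows that $t=w/a<2k/(k+2)$. Here
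$c=\ln\big(4\cos\frac\pi{k+2}\big)$, which exceeds 1 for $k\ge2$, while $t<1$ for
$k=1$. In either case $t<1+c$, so
\begin{equation}
\varphi=\epsilon+t-c<1+\epsilon<X .
\label{e3}
\end{equation}
We also have
\begin{equation}
\frac{1+e^\epsilon}{\tau}=\frac{(e^\epsilon+1)^2}{e^\epsilon-1}
>e^\epsilon+3\ge(1+\epsilon)^2 .
\label{e4}
\end{equation}
The last step is clear for $\epsilon\le1$. For $\epsilon\ge1$, Taylor's formula
at 1 gives $e^\epsilon\ge\frac43(1+\epsilon^2)$, and then
$e^\epsilon+3-(1+\epsilon)^2\ge\frac13[(\epsilon-3)^2+1]$.

Equations (\ref{e2})--(\ref{e4}) imply
\[
W\ge\frac{3w}{X}+\tau(1+\epsilon)+rw\tau
\ge(1-r)w\tau+\tau(1+\epsilon)+rw\tau=\tau(X+1).
\]
In view of Eq.~(\ref{e1}), it remains to check that $r^2(X+1)\ge X-3$. By
Eq.~(\ref{e2}), $r\ge(X^2-7)/(X^2+3)>0$. With $y=X-3>0$,
\[
(X+1)(X^2-7)^2-(X-3)(X^2+3)^2=4\,(y^4+7y^3+10y^2-11y+4).
\]
This is positive, because $10y^2-11y+4$ has no real roots.

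So $tL'''\le L''$ in all cases. In other words, {\em $L''_\alpha(t)/t$ is
nonincreasing for all $\alpha$ and $k$.}

\paragraph{The ideal gas.}
Conditions of this type are familiar from refinements of P\'olya's criterion
\cite{ask,gne}. We derive what we need directly. Put
$\mu=-(L''_\alpha/t)'\ge0$. Since $\int vL''_\alpha\,dv$ is finite,
$L''_\alpha(v)=v\int_v^\infty\mu(u)\,du$. Equation (\ref{nu}) becomes
\begin{equation}
E^2\nu_\alpha(E)=\frac1{2\pi}\int_0^\infty u^2\mu(u)\,\chi(uE)\,du ,
\label{mix}
\end{equation}
where
\[
\chi(x)=2\int_0^1y(1-\cos xy)\,dy=1+\frac{2(1-\cos x-x\sin x)}{x^2} .
\]
The first form shows that $\chi$ increases on $[0,\pi]$. The second shows that
$\chi\ge1$ on $[\pi,2\pi]$. Since $|\cos x+x\sin x|\le\sqrt{1+x^2}$, it also
gives
\[
\big(\sqrt{1+x^{-2}}-x^{-1}\big)^2\le\chi(x)\le
\big(\sqrt{1+x^{-2}}+x^{-1}\big)^2 .
\]
Hence $\chi>0.72$ for $x\ge2\pi$, and $\chi<1.65$ for $x\ge4$. On $[\pi,4]$,
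\[
\chi(x)=2-\frac2{x^2}\int_0^xy(1+\cos y)\,dy\le2-\frac{\pi^2-4}{16}<1.65 .
\]
As $1.65/0.72<2.3$, we obtain $\chi(x')\le2.3\,\chi(x)$ whenever $x'\le x$. By
Eq.~(\ref{mix}), every $\nu_\alpha$ satisfies condition (\ref{har}).

The sufficient condition of Section 2 now gives statement (i). {\em For every
$S$, $k$ and $g\in[1/3,2/3]$ there is a unique density of states $\rho_g$,
continuous and strictly positive, such that at all temperatures}
\begin{equation}
F_{imp}=-T\ln d_{2S}-T\int_0^\infty\rho_g(E)\,
\ln\xi_g\big(e^{-ET_K/T}\big)\,dE .
\label{main}
\end{equation}
The density is obtained from Eq.~(\ref{nu}) by iterating Eq.~(\ref{fix}). For
semions, $\ln\xi_{1/2}=2\,{\rm arsinh}(z/2)$ and
\[
\rho_{1/2}(E)=\nu_{2S}(E)+\tfrac1{72}\,\nu_{2S}(E/3)
-\tfrac3{3200}\,\nu_{2S}(E/5)+\dots
\]

\paragraph{Exclusion of Fermi statistics.}
We shall show that the function $\Pi$ built from $f_\alpha$ has a pole at complex
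temperature. Put $Z_\alpha(\theta)=\exp f_\alpha(e^\theta)$ and
$Y_\alpha=\exp(-\delta_{\alpha k}e^\theta)Z_{\alpha-1}Z_{\alpha+1}$. By
Eq.~(\ref{cm}), these functions are holomorphic for $|{\rm Im}\,\theta|<\pi/2$
and continuous up to the boundary. Equation (\ref{cos}) is then the usual fusion
relation
\begin{equation}
Z_\alpha(\theta+i\pi/2)\,Z_\alpha(\theta-i\pi/2)=1+Y_\alpha(\theta).
\label{fus}
\end{equation}

Call a function {\em tame of width $b$} if it has the following properties. It
is meromorphic for $|{\rm Im}\,\theta|<b$ and has positive limits at both ends of
the real axis. In each narrower strip, outside a bounded set, it is holomorphic
and its derivative is absolutely integrable with respect to area.

By the mean value inequality, the limits of a tame function are uniform in
narrower strips. So it has finitely many zeros and poles in each of them. Sums,
products and quotients of tame functions are tame. The same inequality shows
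that if $Z_\alpha$ is tame of width $b$, the series (\ref{per}) for
$\dot f_\alpha=\dot Z_\alpha/Z_\alpha$ defines a meromorphic function in the
whole strip.

Equation (\ref{cm}) gives
\[
\int_{-\infty}^\infty|\dot f_\alpha(x+iy)|\,dx\le
\frac1{\cos y}\int_0^\infty\nu_\alpha\,dE,\qquad|y|<\pi/2 .
\]
Thus $Z_\alpha$ and $1+Y_\alpha$ are tame of width $\pi/2$. Being positive on the
real axis, $1+Y_\alpha$ has no zeros in a thin strip around it. We can therefore
shift the contour slightly in $f_\alpha=s*L_\alpha$ and
$\dot f_\alpha=s*\dot L_\alpha$. This shows that $Z_\alpha$ is tame of some width
greater than $\pi/2$.

Now use Eq.~(\ref{fus}) repeatedly. Suppose that each $Z_\alpha$ is tame of width
$\frac\pi2\min(m,|\alpha-k|+2)$, where $m\ge1$. Then $1+Y_\alpha$ is tame of
width $\frac\pi2\min(m,|\alpha-k|+1)$, and Eq.~(\ref{fus}) gives the hypothesis
with $m+1$ in place of $m$. Hence $Z_\alpha$ is tame of width
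$\frac\pi2(|\alpha-k|+2)$.

Write $\alpha=k+\sigma j$ with $j\ge0$ and $\sigma=\pm1$, taking $\sigma=1$ if
$j=0$. For $0\le{\rm Im}\,\theta<\pi/2$ define
\[
U_l(\theta)=Z_{k+\sigma l}\big(\theta+\tfrac{i\pi}2(l+1)\big),\qquad
V_l(\theta)=Z_{k+\sigma l}\big(\theta+\tfrac{i\pi}2(l-1)\big).
\]
Equation (\ref{fus}) reads
\begin{equation}
U_0V_0=1+Y_k,\qquad U_lV_l=1+U_{l-1}V_{l+1}\quad(1\le l\le j).
\label{rec}
\end{equation}
The argument of $V_l$ stays away from the edges of the strip of
$Z_{k+\sigma l}$. So $V_l$ has finitely many zeros and poles, and it tends
uniformly to $d_{k+\sigma l}$ as ${\rm Re}\,\theta\to+\infty$. Since $Y_k$ is
holomorphic, $U_j$ has finitely many poles.

Set $e^\theta=\zeta+2\pi iM$ with ${\rm Re}\,\zeta>0$, and let the integer $M$
tend to $+\infty$. By Eq.~(\ref{cm}) and the Riemann--Lebesgue lemma,
$Y_k\to d_{k-1}d_{k+1}e^{-\zeta}$, locally uniformly in $\zeta$. Induction in
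Eq.~(\ref{rec}), using $d_\beta^2=1+d_{\beta-1}d_{\beta+1}$ for $\beta\ne k$,
gives
\begin{equation}
U_j\to d_\alpha+d_{\alpha+\sigma}\,d_{k-\sigma}\,e^{-\zeta}.
\label{zero}
\end{equation}
Here $d_{\alpha+\sigma}d_{k-\sigma}>d_\alpha$. For $\sigma=1$ this follows from
$d_{\alpha+1}=d_\alpha+1$ and $d_{k-1}\ge1$. For $\sigma=-1$ it follows from
$d_{k+1}=2$ and $d_\alpha\le2\cos\frac{\pi}{k+2}\,d_{\alpha-1}$.

The limit (\ref{zero}) therefore vanishes at a point with ${\rm Re}\,\zeta>0$. By
Hurwitz's theorem, $U_j$ has a sequence of zeros whose imaginary parts tend to
$\pi/2$ from below. One of them lies on a horizontal line that carries no pole
of $U_j$. On the corresponding line all residues of $\dot Z_\alpha/Z_\alpha$ are
positive, so they cannot cancel in the sum (\ref{per}). Thus $\Pi$ has a pole in
the strip, and it cannot be constant on the real axis.

The necessary conditions of Section 2 now give statement (ii). {\em For every $S$
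and $k$, ideal statistics is impossible for $g$ in a neighborhood of 0 or of 1.
For $g=1$ it is impossible even with a signed density of states of finite
variation.}

For $k=2S=1$ this also shows that the Cartan matrix statistics cannot be carried
into the crossover by adjusting the bare energies. Give the first species a bare
energy $E$. This multiplies the right-hand side of Eq.~(\ref{cartan}) at
$\alpha=1$ by $z^{-2}$. The zero-field solution is $1-n_\alpha=(\alpha+z)^{-2}$,
and the impurity term is $-\frac12\ln(1-n_1)=\ln(1+z)$. Any superposition of such
terms is a Fermi gas.

\paragraph{Thermodynamic inequalities.}
Equations (\ref{F}) and (\ref{cm}) give
\[
\Big(-\frac{\partial}{\partial\beta}\Big)^j\ln Z_{imp}
=T_K^{\,j}\int_0^\infty E^je^{-tE}\nu_{2S}(E)\,dE>0,\qquad j\ge1 .
\]
Exponentiating Eq.~(\ref{cm}) shows that $Z_{imp}$ itself is the Laplace
transform of the positive measure $d_{2S}\sum_{j\ge0}\nu_{2S}^{*j}/j!$.

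Furthermore,
\[
x^3\frac{d}{dx}\frac{\chi(x)}{x^2}
=-4\Big(\cos\frac x2-\frac2x\sin\frac x2\Big)^2 ,
\]
so $\nu_{2S}$ is strictly decreasing by Eq.~(\ref{mix}). Since
$C_{imp}=t^2f''_{2S}$, the ratio
\[
\frac{C_{imp}}{T}=\frac1{T_K}\int_0^\infty x^2e^{-x}\,\nu_{2S}(xT/T_K)\,dx
\]
is strictly decreasing in $T$. This completes the proof of statement (iii).

Convexity also applies to two spin-$1/2$ impurities with complex conjugate
couplings. P.~Kattel, A.~Zhakenov and N.~Andrei \cite{kza} conjectured that the
entropy flow remains monotone throughout the Kondo phase $0<\gamma<\pi/2$, where
$\gamma$ measures the non-Hermiticity. In our notation their free energy is
\[
-\frac FT=\frac1\pi\int_{-\infty}^\infty
\frac{\cos\gamma\,\cosh x}{\cosh^2x-\sin^2\gamma}\,L_1(te^x)\,dx,
\qquad t\propto1/T .
\]
The kernel is positive and $L_1$ is convex, so $-F/T$ is convex in $t$. The
specific heat is therefore nonnegative, which proves the conjecture for their
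model with any number of channels.

\section*{Conclusion}

The ideal gas picture of the Kondo impurity is not confined to the fixed points.
The $q$-dimensions that describe the two limits are the end values of the
distribution functions (\ref{dist}). Between them the free energy is given
exactly by Eq.~(\ref{main}), with a single species of particles whose statistics
and density of states do not depend on temperature.

Positivity of the density of states makes this a real restriction on the
statistics. The values $1/3\le g\le2/3$ are admissible for the underscreened,
exactly screened and overscreened impurity alike. Bosons are never admissible.
Neither are fermions, because of the zeros of $Z_{imp}$ at complex temperature.
A resonant level formula can thus approximate the isotropic crossover, but no
choice of an integrable line shape makes it exact.

Our statements concern the thermodynamic functions defined by the TBA equations.
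They do not identify the eigenstates of the Hamiltonian with free particles, and
they do not single out one value of $g$. We have not determined the full set of
admissible $g$. Equations (\ref{cm}) and (\ref{dist}) hold at any fixed $H/T$,
while Eq.~(\ref{main}) has been proved at $H=0$.

\end{document}
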